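# Gromov–Witten classes on the intersection cohomology of quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the abelian-nonabelian correspondence to singular quotients. Let $M$ be a projective moduli space of semistable quiver representations, with generic stability but with a dimension vector that need not be primitive. We construct Gromov–Witten classes in every genus on the intersection cohomology $IH^*(M)$. They satisfy the usual axioms, and in the coprime case they are the ordinary Gromov–Witten classes. Given a $B$-field, they are uniquely characterized by their quantum $D$-module, which is the Weyl anti-invariant part of the hypergeometric system of the abelian quotient.

## 1. Introduction

Let $Q$ be an acyclic quiver with vertex set $Q_0$, and let $V$ be its space of representations of dimension $d$. The group $G=\big(\prod_i GL(d_i)\big)/\mathbb C^*$ acts on $V$, with maximal torus $T$ and Weyl group $W$. An integral linear form $\theta$ with $\theta(d)=0$ defines projective quotients $M=V/\!\!/_\theta G$ and $V/\!\!/_\theta T$. When all semistable points are stable, the abelian-nonabelian correspondence computes the quantum cohomology of $M$ from $V/\!\!/_\theta T$ [BCK, CKS, We].

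If $d$ is not primitive, no choice of $\theta$ avoids strictly semistable points. Then $M$ is usually singular, and neither stable maps nor quasimaps supply invariants. This paper shows that $M$ nevertheless has a Gromov–Witten theory in all genera, that its state space is intersection cohomology, and that the correspondence computes it.

### 1.1. Statement of the main result

A representation is stable if $\theta$ is positive on every proper nonzero subrepresentation. We assume that stable representations exist and that $n=\dim M>0$. Let $\chi$ be the Euler form of $Q$. Let $L\subset\mathbb Z^{Q_0}$ be the saturation of the subgroup generated by the vectors $0\le d'\le d$ with $\theta(d')=0$. Our only other assumption is the genericity condition familiar from Donaldson–Thomas theory:
$$\chi\text{ is symmetric on }L.\tag{1}$$
This holds when $\theta$ is general. It also holds for configurations of points in projective space with equal weights. We call $(d,\theta)$ *coprime* if $\theta(d')\neq0$ for all $0<d'<d$.

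A *$B$-field* is a character $\zeta:L/\mathbb Zd\to\mathbb C^*$ such that
$$\zeta(d')\ne(-1)^{\chi(d',d-d')}\qquad\text{whenever }0<d'<d\text{ and }\theta(d')=0.\tag{2}$$
$B$-fields exist: by (1) the right side of (2) is a character of $L/\mathbb Zd$, and this group has an injective character. For general $\theta$, a $B$-field amounts to a primitive root of unity of order $\gcd(d)$. We fix one.

Let $B_+\subset\mathbb Z^{Q_0}/\mathbb Zd$ consist of the elements lying in the rational cone spanned by the $0\le d'\le d$ with $\theta(d')\ge0$. The Novikov ring $\Lambda$ is the completion, with respect to $\theta$-degree, of
$$\mathbb C[q^\beta:\beta\in B_+]\big/\big(q^\beta-\zeta(\beta):\beta\in L\big).$$
It is a complete local noetherian domain. Let $L^\perp$ be the space of linear forms vanishing on $L$. Each $\xi\in L^\perp$ defines a class in $H^2(M)$ and a derivation $\xi q\partial_q:q^\beta\mapsto\xi(\beta)q^\beta$. The class $\theta$ is ample. By (1), the sum $c_1$ of the weights of $V$ lies in $L^\perp$, and we set $\deg q^\beta=c_1(\beta)$.

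**Definition 1.1.1.** A *system of Gromov–Witten classes* on $IH^*(M)$ is a cohomological field theory
$$\Omega_{g,m}:IH^*(M)^{\otimes m}\to H^*(\overline{\mathcal M}_{g,m})\otimes\Lambda$$
for the intersection pairing, with flat unit $1$, that satisfies the degree and divisor axioms of [KM]:

- $\Omega_{g,m}(\alpha_1,\dots,\alpha_m)$ is homogeneous of degree $\sum\deg\alpha_i+(g-1)n$.
- $\mathrm{ft}_*\Omega_{g,m+1}(\dots,\xi)=\xi q\partial_q\,\Omega_{g,m}(\dots)$ for $\xi\in L^\perp$, where $\mathrm{ft}$ is the forgetful map.

Such a system defines a big quantum product $\star$, depending on a formal point $\tau\in IH^*(M)$. Its quantum $D$-module $\mathrm{QDM}(\Omega)$ is $IH^*(M)\otimes\Lambda[[\tau,z]]$ with the operators $z\partial_\alpha+\alpha\star$ and $z\xi q\partial_q+\xi\star$.

We turn to the abelian side. Let $\tilde Q$ be the quiver with $d_i$ vertices over each $i\in Q_0$ and with all lifts of the arrows of $Q$. Let $\mathfrak t=\operatorname{Lie}T$ and $S=\mathbb C[\mathfrak t]$. Thus $S$ consists of the polynomials in the differences of variables $\sigma_a$, $a\in\tilde Q_0$. The weights of $V$ are $w=\sigma_b-\sigma_a$, one for each arrow $a\to b$ of $\tilde Q$. Let $\Delta$ and $2\rho$ be the product and the sum of the positive roots.

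A proper nonempty subset $\lambda\subset\tilde Q_0$ defines a cocharacter of $T$ and a dimension vector $d(\lambda)$. Put
$$e^\pm_\lambda=\prod_{w(\lambda)=\pm1}w,\qquad \tilde q^\lambda=(-1)^{2\rho(\lambda)}q^{d(\lambda)}.$$
Fix $D\ge\max(n,3|W|)$. Let $t=\sum t_\gamma\gamma$, where $\gamma$ runs over a homogeneous basis of $S^W$ in degrees at most $D$ and $\deg t_\gamma=1-\deg\gamma$. Let $\mathfrak n$ be the maximal ideal of $O=\Lambda[[t]]$. For $\theta(\lambda)\ge0$, define operators on the $(\mathfrak n,z)$-adic completion of $S\otimes O[z]$ by
$$\square_\lambda=e_\lambda^+-\tilde q^\lambda e_\lambda^-T_\lambda,\qquad (T_\lambda g)(\sigma)=e^{(t(\sigma+z\lambda)-t(\sigma))/z}\,g(\sigma+z\lambda).\tag{3}$$
Let $\mathcal T$ be the quotient by the sum of their images. This is the hypergeometric system of $V/\!\!/T$, restricted to $W$-invariant parameters. Let $\mathcal M\subset\mathcal T$ be its anti-invariant part, graded so that $\Delta f$ has degree $\deg f$. The operators $z\partial_{t_\gamma}+\gamma$ and $z\xi q\partial_q+\xi$ commute with (3), so they give $\mathcal M$ a flat connection. Modulo $(\mathfrak n,z)$, the module $\mathcal M$ is the graded ring
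$$H=S^W/\{f:\Delta f\in J\},$$
where $J\subset S$ is generated by the $e^+_\lambda$ with $\theta(\lambda)>0$ and the $e^+_\lambda-\tilde q^\lambda e^-_\lambda$ with $\theta(\lambda)=0$.

**Theorem 1.1.2.**

1. *The ring $H$ is a quotient of $H^*_G(V^{ss})$. The composite $\kappa:IH^*(M)\to H^*_G(V^{ss})\to H$, whose first arrow comes from the decomposition theorem, is an isomorphism independent of choices.*
2. *There is a unique system $\Omega$ of Gromov–Witten classes on $IH^*(M)$ for which there exist a mirror map $\tau\in\mathfrak n\otimes IH^*(M)$ of degree $1$ and an isomorphism of graded modules with connection*
$$\mathcal M\cong\tau^*\mathrm{QDM}(\Omega)$$
*that reduces to $\kappa^{-1}$ modulo $(\mathfrak n,z)$.*
3. *The quantum product of $\Omega$ is generically semisimple.*
4. *If $(d,\theta)$ is coprime, then $\Omega$ consists of the ordinary Gromov–Witten classes of $M$.*

We do not construct a virtual class for maps to $M$. Instead we extract $\Omega$ from the Gromov–Witten classes of a smooth projective variety $N$ over $M$, whose general fibre is a product of $k$ projective spaces. The quantum cohomology of $N$ splits according to that of the fibre, and a suitable summand has state space $IH^*(M)$. In general this summand is displaced from the large radius limit. We cancel the displacement by placing the $k$ hyperplane classes at the vertices of a regular polygon.

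In the coprime case, the genus-zero statement follows from Webb's formula [We] and quasimap wall-crossing, and we use it for $N$. To our knowledge the singular case is new, even in genus zero. Several earlier works point towards it:

- Hori–Tong and Hori [HT, Ho] predicted that phases with unbroken nonabelian gauge group are regular for suitable discrete theta angles. Condition (2) is their regularity condition in our setting. Twisted noncommutative resolutions [SV] are the categorical counterpart, and topological strings on such spaces are studied in [KKSS].
- Meinhardt–Reineke and Davison–Meinhardt [MR, DM] identified $IH^*(M)$ with a space of generators of a Hall algebra. We use their theorem.
- Classical pairings on singular quotients are computed in [JKKW]. The ring $S/J$ is of the type introduced by Borisov–Mavlyutov [BM] for singular toric varieties. McBreen–Proudfoot [MP] relate quantum cohomology to intersection cohomology for hypertoric varieties.

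Our use of stationary phase follows Iritani–Koto [IK], who treat projective bundles over a smooth base.

### 1.2. Extensions and applications

Corollary 6.1.1 states the relation between $M$ and $N$, and Corollary 6.1.2 expresses $\dim IH^*(M)$ as a number of Bethe vacua. In Section 6.2 we test the construction on a non-coprime moduli space that happens to be $\mathbb P^5$. We recover the Gromov–Witten theory of $\mathbb P^5$ in all genera.

### 1.3. Conventions and notation

Cohomology has complex coefficients. Degrees are half the topological degrees, and $\deg z=1$. For power series, "graded" and "homogeneous" refer to the Euler derivation. Pairings on modules with connection are sesquilinear for $z\mapsto-z$. The complex $IC$ on $M$ is normalized to be the constant sheaf in degree $0$ on the stable locus.

### 1.4. Organization of the paper

Section 2 studies the module $\mathcal M$, and Section 3 treats the coprime case. Section 4 introduces $N$ and proves part (1) of Theorem 1.1.2. Section 5 proves the remaining parts, and Section 6 contains the applications.

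## 2. The hypergeometric module

### 2.1. The special fibre

We need the construction of $\mathcal T$ with other coefficients. Let $O$ be a complete local noetherian $K$-algebra with maximal ideal $\mathfrak n$ and residue field $K\supset\mathbb C$, and let $q:B_+\to O$ be multiplicative. Using $F\in\mathfrak n\otimes S^W$ in place of $t$, we obtain modules $\mathcal T(F)$ and $\mathcal M(F)$. The *special fibre* $Z\subset\mathfrak t_K$ is defined by the reductions of the $e^+_\lambda-\tilde q^\lambda e^-_\lambda$ modulo $\mathfrak n$.

For $p\in Z(K)$, define $\mathcal T_p(F)$ using power series at $p$ in place of polynomials. If $W$ fixes $p$, let $\mathcal M_p(F)$ be the anti-invariant part. Since
$$T_\lambda=\exp(z\partial_\lambda+\partial_\lambda F),$$
these local modules are also defined when $F$ is a power series at $p$ whose first derivatives have no constant term.

**Lemma 2.1.1.** *The ideal $J$ contains a power of the ideal $\mathfrak m\subset S$ of the origin.*

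*Proof.* Suppose that $\sigma\neq0$ is a zero of $J$. Let $\lambda$ be a level set of the function $a\mapsto\sigma_a$. Then $e_\lambda^\pm(\sigma)\neq0$. The generators of $J$ attached to $\lambda$ and its complement therefore force $\theta(\lambda)=0$.

By (1), between any two level sets there are equally many arrows in each direction. Hence $e^+_\lambda(\sigma)=(-1)^le^-_\lambda(\sigma)$ with $l=\deg e_\lambda^-$, and so $\tilde q^\lambda=(-1)^l$. But $l+2\rho(\lambda)\equiv\chi(d(\lambda),d-d(\lambda))$ modulo $2$. This contradicts (2). $\square$

**Lemma 2.1.2.** *If $Z$ is finite, then $\mathcal T(F)$ is finitely generated over $O[[z]]$. If moreover the points of $Z$ are $K$-rational, then $\mathcal T(F)=\bigoplus_{p\in Z}\mathcal T_p(F)$.*

*Proof.* Finite generation of these modules follows by successive approximation. Let $\mathfrak j$ be the ideal of $Z$ and put $\mathfrak a=(\mathfrak n,z)$. Modulo $\mathfrak a^l$, the operator $\square_\lambda$ is multiplication by a generator of $\mathfrak j$, plus a differential operator of order less than $l$ with coefficients in $\mathfrak a$. So modulo the images of the $\square_\lambda$, we have $\mathfrak j^i\subset\mathfrak a\,\mathfrak j^{i-l}$ for $i\ge l$.

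Iterating, the sum of the images contains a power of $\mathfrak j$. The cokernel modulo $\mathfrak a^l$ is therefore unchanged by completion along $Z$. Now let $l\to\infty$. $\square$

### 2.2. Semisimplicity

The next lemma is an equivariant form of the argument used for toric varieties in [Ir].

**Lemma 2.2.1.** *Suppose that $O=O_0[[t]]$ is a domain, that $q$ takes values in $O_0\setminus\{0\}$, and that $Z$ is finite. Then the finite $O$-algebra $\mathcal A=\mathcal T(t)/z$ is generically étale.*

*Proof.* Let $\sigma$ be a point of the generic fibre, with values in a finite extension $E$ of $\operatorname{Frac}O$.

We first show that no weight vanishes at $\sigma$. Suppose the weight of $a\to b$ vanishes. Let $\lambda$ consist of $b$ and the vertices reachable from $b$ along arrows of vanishing weight. By acyclicity $a\notin\lambda$. Thus $e^+_\lambda(\sigma)=0$ and $e^-_\lambda(\sigma)\ne0$, which contradicts the equation for $\lambda$ or for its complement.

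Near $\sigma$ the equations are therefore
$$\tilde q^\lambda e^{\partial_\lambda t}\prod_w w^{-w(\lambda)}=1.\tag{4}$$
Their logarithmic Jacobian is the symmetric form $h=d^2t(\sigma)-\sum_w w\otimes w/w(\sigma)$. We must show that $h$ is nondegenerate.

The stabilizer $W'$ of $\sigma$ is a product of symmetric groups. So $\mathfrak t$ is the sum of $\mathfrak t^{W'}$ and pairwise non-isomorphic nontrivial irreducible representations $\mathfrak t_i$. This decomposition is $h$-orthogonal, and on $\mathfrak t_i$ the form $h$ is a multiple $h_i$ of the standard form.

Each $\gamma\in E\otimes S^W$ of degree at most $D$ defines a derivation $\partial_\gamma$ of $E$, extending the corresponding combination of the $\partial_{t_\gamma}$. Differentiating (4) gives
$$h(\partial_\gamma\sigma,\cdot)=-d\gamma(\sigma),\qquad \partial_\gamma\sigma\in\mathfrak t_E^{W'}.$$
Since $D\ge3|W|$, interpolation and averaging show that $\gamma$ can have any $W'$-invariant $2$-jet at $\sigma$. Varying $d\gamma(\sigma)$ shows that $h$ is nondegenerate on $\mathfrak t^{W'}$. Now take $d\gamma(\sigma)=0$ and $d^2\gamma(\sigma)$ standard on $\mathfrak t_i$. Then $\partial_\gamma\sigma=0$, so $\partial_\gamma h_i=1$. Hence $h_i\neq0$. $\square$

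Note that $\mathcal M(t)/z=\Delta\mathcal A^W$, and that the connection operators generate the action of $\mathcal A^W$ on it.

### 2.3. An upper bound

**Proposition 2.3.1.** *The ring $H$ is a quotient of $H^*_G(V^{ss})$, and $\dim H\le\dim IH^*(M)$.*

*Proof.* Adjoin the mean $\bar\sigma$ of the $\sigma_a$. Then $S^W[\bar\sigma]$ is the component of dimension vector $d$ of the cohomological Hall algebra of $Q$. The Hall product $*$ is the shuffle product of [KS]: if $d'=d(\lambda)$, its kernel is $e^-_\lambda$ divided by the product of the roots that are negative on $\lambda$.

The anti-invariant elements of $J[\bar\sigma]$ are spanned by antisymmetrizations of products of a polynomial $g$ with a generator of $J$. Antisymmetrizing first over the stabilizer of $\lambda$, we may take $g=\Delta'\Delta''f'f''$. Here $f'$ and $f''$ are symmetric in the variables of $\lambda$ and of its complement, and $\Delta',\Delta''$ are the corresponding products of roots. After division by $\Delta$, we find that $H[\bar\sigma]$ is the quotient of $S^W[\bar\sigma]$ by the elements
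$$f''*f'\quad(\theta(d')>0),\qquad\qquad f''*f'-\zeta(d')\,f'*f''\quad(\theta(d')=0).\tag{5}$$
By [FR, Thm 8.1], the elements of the first kind span the kernel of the surjection onto $H^*_G(V^{ss})[\bar\sigma]$. This proves the first assertion.

We now use [DM, Thms A and C, §1.6] with zero potential. The semistable Hall algebra of slope zero has a multiplicative filtration, finite in each degree, whose associated graded algebra has two properties:

- It satisfies $f''*f'=(-1)^{\chi(d',d'')}f'*f''$.
- Its indecomposables of dimension vector $d$ are $IH^*(M)\otimes H^*(B\mathbb C^*)$.

(The genericity assumed there follows from (1), after moving $\theta$ to a nearby very general real point of $L^\perp$. This changes none of the semistable loci involved.)

By (2), the symbols of the elements of the second kind in (5) span all decomposables. So in each degree, the dimension of $H[\bar\sigma]$ is at most that of $IH^*(M)\otimes H^*(B\mathbb C^*)$. Taking the degree large gives the inequality. $\square$

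## 3. The coprime case

In this section $(d,\theta)$ is coprime. Then $G$ and $T$ act freely on their semistable loci, and $H^*(V/\!\!/T)=S/J$. The Kirwan map identifies $H$ with $H^*(M)$ [ES, Ma]. Curve classes of $M$ map to $B_+$, because the Harder–Narasimhan filtrations of the tautological bundles on a curve are filtrations by subrepresentations.

We will need a smaller completion of the Novikov ring. Let $\vartheta$ be a character that is nonnegative on $B_+$. Suppose that $c_1(\beta)>0$ for all nonzero $\beta\in B_+$ with $\vartheta(\beta)=0$. Let $\Lambda_\vartheta$ be the completion of $\mathbb C[B_+]$ with respect to $\vartheta$-degree. Thus $\Lambda_\theta=\Lambda$.

**Proposition 3.0.1.** *There are a mirror map $\tau$ of degree $1$ and an isomorphism $\Upsilon:\mathcal M\to\tau^*\mathrm{QDM}(M)$ of graded modules with connection. At $q=t=0$ we have $\tau=0$, and $\Upsilon(\Delta f)$ is the image of $f$ under the Kirwan map. The same holds with $\Lambda_\vartheta$ in place of $\Lambda$.*

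*Proof.* For a cocharacter $\beta$ of $T$ and $g\in S$, put
$$c_\beta=\prod_w\frac{\prod_{l\le0}(w+lz)}{\prod_{l\le w(\beta)}(w+lz)},\qquad 
\tilde I(g)=\sum_\beta\tilde q^\beta e^{t(\sigma+z\beta)/z}g(\sigma+z\beta)\,c_\beta ,$$
with values in $(S/J)[z^{\pm1}]$. If some set $\{a:\beta_a\ge l\}$ has negative $\theta$, then $c_\beta=0$. So only classes in $B_+$ occur. The identity
$$c_\beta\, e^+_\lambda(\sigma+z\beta)=c_{\beta-\lambda}\,e^-_\lambda(\sigma+z(\beta-\lambda))$$
shows that $\tilde I\circ\square_\lambda=0$.

For $f\in S^W$, let $I(f)=\Delta^{-1}\tilde I(\Delta f)$, a series with coefficients in $H^*(M)$. Webb's formula [We, Cor 6.3.1] says that $I(1)$ is the big $I$-function of $M$. (It is stated there for lifts of a basis of $H^*(M)$, and its proof applies to any invariant polynomials.)

The big $I$-function lies on Givental's cone of $M$. This is proved in [CK] in the presence of a good torus action. In general it follows from the factorization in [CK, §4] and the wall-crossing formula with light markings; see [Zh] and [GZZ, §2]. Explicitly, let $\mathsf S(\tau,z)$ be the fundamental solution that carries $z\partial_\alpha+\alpha\star$ to $z\partial_\alpha$ and $z\xi q\partial_q+\xi\star$ to $z\xi q\partial_q+\xi$. Then
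$$I(1)=\mathsf S(\tau,z)v$$
for a unique $\tau$ vanishing at $q=t=0$ and a unique series $v$ without negative powers of $z$. By uniqueness both are homogeneous.

Since $I(\gamma f)=z\partial_{t_\gamma}I(f)$ and the $\gamma$ generate $S^W$, no series $\Upsilon(\Delta f):=\mathsf S^{-1}I(f)$ has negative powers of $z$. So $\Upsilon$ defines a graded morphism of modules with connection. It is an isomorphism modulo $(q,t,z)$, and its target is free. By Nakayama's lemma it is an isomorphism.

For the last assertion, work modulo a power of the ideal generated by $t$ and the $q^\beta$ with $\vartheta(\beta)>0$. The coefficient ring is then a finite module over the positively graded ring $\mathbb C[B_+\cap\vartheta^\perp]$. Homogeneous series are thus polynomials, and the graded Nakayama lemma applies. $\square$

## 4. Relate the singular quotient to a smooth one

We return to the general case. Our aim in this section is to find a deformation of $\mathcal M$ inside the quantum $D$-module of a smooth variety.

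### 4.1. The variety $N$

Choose an integer $c>n$, and put $|d|=\sum d_i$ and $r=c|d|$. By Lemma 2.1.1 we may choose a prime $k>r$ with
$$\mathfrak m^{k-1}\subset J.\tag{6}$$
Enlarge $Q$ by vertices $j\in\mathbb Z/k$ of dimension one, with $c$ arrows from each new vertex to each old one. Let $\sigma_j'$ be the new variables, and put
$$x_j=\bar\sigma-\sigma'_j,\qquad y_a=\sigma_a-\bar\sigma .$$
The new weights are the $x_j+y_a$, each with multiplicity $c$. Their sum is $\varepsilon=r\sum x_j$.

Let $N$ be the moduli space of the enlarged quiver for the stability $C\theta+\varepsilon$, with $C\gg0$. On a dimension vector consisting of $d'$ and $k'$ new vertices, $\varepsilon=c(k|d'|-k'|d|)$. Since $k$ is prime and $k>|d|$, the new data are coprime. So $N$ is smooth and projective.

Forgetting the new arrows gives morphisms
$$\pi:N\to[V^{ss}/G]\to M.$$
The fibre of $\pi$ over a stable point is $(\mathbb P^{r-1})^k$, and the $x_j$ restrict to its hyperplane classes.

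Let $\beta\neq0$ lie in the monoid $B_+$ of $N$, with $\theta(\beta)=0$. Then its image $\bar\beta$ in $\mathbb Z^{Q_0}/\mathbb Zd$ comes from $L$, and
$$c_1(N)\cdot\beta=\varepsilon(\beta)\ge c>n.\tag{7}$$
Hence Proposition 3.0.1 applies to $N$ with $\vartheta=\theta$.

Let $K=\mathbb C((u))$ and $s=u^{-1}$, with $\deg s=1$. Put $s_j=e^{2\pi\sqrt{-1}j/k}s$. Specialize the Novikov variables of $N$ by
$$q_N^\beta\longmapsto q^{\bar\beta}\prod_j s_j^{\,r x_j(\beta)}.\tag{8}$$
This preserves degrees, and $s\partial_s$ corresponds to the divisor $\varepsilon$. Let $t^+$ be the parameters of $N$, chosen to include $t$, and let $\Lambda_K=K\hat\otimes\Lambda$. We obtain a module
$$\mathcal N\cong\tau_N^*\mathrm{QDM}(N)\qquad\text{over }\Lambda_K[[t^+,z]].$$
It is presented by the operators (3) of the enlarged quiver, and it carries the flat Poincaré pairing.

The *origin* is the closed point $q=t^+=0$. There the quantum product counts exactly the curves contracted by $\pi$. By (7) and homogeneity, at the origin we have
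$$\tau_N=0,\qquad \Upsilon(\Delta f)=f|_N\quad\text{for }\deg f\le n.\tag{9}$$

The special fibre of $\mathcal N$ is finite, by the graded Nakayama lemma and Lemma 2.1.1 for $N$. Its points are $K$-rational by homogeneity. It contains the $W$-fixed point
$$p:\quad y_a=0,\quad x_j=s_j .$$
Let $\mathcal B$ be the summand of $\mathcal N$ at $p$ given by Lemma 2.1.2.

**Lemma 4.1.1.** *The point $p$ is the only point of the special fibre with $x_j=s_j$ for all $j$. The summand $\mathcal B$ is orthogonal to its complement.*

*Proof.* The equation for the complement of $\{j\}$ is $\prod_a(x_j+y_a)^c=s_j^r$. If $x_j=s_j$ for all $j$, then the polynomial $\prod_a(X+y_a)^c-X^r$ has $k>r$ roots. It is therefore zero, and $y=0$.

So a general linear combination of the $x_j$ has disjoint spectra on $\mathcal B$ and on its complement, at the origin and modulo $z$. Consider the lowest coefficient in $z$ of the pairing between the two summands. By flatness it intertwines these two operators, so it vanishes. $\square$

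### 4.2. Integrate out the fibre

**Proposition 4.2.1.** *There is a $W$-invariant series $F_0\in\mathbb C[[u^k,\sigma]]$, homogeneous of degree $1$ and of order at least $k+1$ in $\sigma$, with the following properties.*

1. *After restriction to $t^+=t$, there is a graded isomorphism from $\mathcal B$ to the local module $\mathcal M_0(t+F_0)$ formed over $\Lambda_K[[t]]$.*
2. *It respects the connections in the directions $q$ and $t$. It carries $z\nabla_{s\partial_s}$ to $zs\partial_s+s\partial_sF_0+h_0s+h_1z$, for some constants $h_0,h_1$.*
3. *At the origin and modulo $z$, it identifies $\mathcal B$ with $H\otimes K$, sending $\Delta f$ to the class of $f$ for $f\in S^W$.*

*Proof.* Let $\phi\in\mathbb C[[v,z]]$ be the series with $\phi(0,z)=0$ and
$$\phi(v,z)-\phi(v-z,z)=-z\log(1+v).\tag{10}$$
Then $\phi(v,0)=-v^2/2+O(v^3)$. In the coordinates $\eta_j=x_j-s_j$, put
$$\Phi=t+c\sum_{j,a}s_j\,\phi\Big(\frac{\eta_j+y_a}{s_j},\frac z{s_j}\Big),\qquad \mathsf D_v=z\partial_v+\partial_v\Phi .$$

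The new weights are units at $p$. Precompose the operator $\square_\lambda$ of $N$ with division by the new weights that are positive on $\lambda$. By (8) and (10), the result is
$$e^+_{\lambda_0}-\tilde q^{\lambda_0}e^-_{\lambda_0}\exp(\mathsf D_\lambda),\qquad\lambda_0=\lambda\cap\tilde Q_0,\tag{11}$$
where $e^\pm$ and $\tilde q$ now refer to the original quiver. For the complement of $\{j\}$ this is $1-\exp(\mathsf D_{\eta_j})$, which has the same image as $\mathsf D_{\eta_j}$.

The function $\Phi|_{z=0}$ has a unique formal critical point in $\eta$, and it is nondegenerate. Write $t+F_0$ for the critical value. Let $\int g$ be the formal Gaussian expansion of
$$e^{-(t+F_0)/z}\int g\,e^{\Phi/z}\,d\eta\ \Big/\int e^{-\sum_j r\eta_j^2/(2s_jz)}\,d\eta .$$
This operation preserves degrees and is linear over series not involving $\eta$. It sends $1$ to a unit and kills the image of each $\mathsf D_{\eta_j}$. Modulo these images every series reduces to one not involving $\eta$, so they span the kernel.

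In every other direction $v$, the map $\int$ carries $\mathsf D_v$ to $z\partial_v+\partial_v(t+F_0)$, except that for $s\partial_s$ the normalization adds a constant multiple of $z$. So $\int$ carries (11) to the operator $\square_{\lambda_0}$ for the potential $t+F_0$, or to zero if $\lambda_0$ is empty or all of $\tilde Q_0$. The proper nonempty $\lambda_0$ that occur are exactly those with $\theta(\lambda_0)\geq0$. This proves (1), together with the compatibility in $q$ and $t$.

The integral is a product over $j$. Hence
$$F_0=\sum_js_j\,\psi(y/s_j),\qquad \textstyle\int 1\equiv\prod_jb(y/s_j)\pmod z,$$
for series $\psi=O(y^2)$ and $b=1+O(y)$ that do not depend on $j$. Both expressions are invariant under $s\mapsto e^{2\pi\sqrt{-1}/k}s$. So $F_0$ has the stated form, and $\int1\in1+\mathfrak m^k$ modulo $z$.

In particular, at the origin and modulo $z$, the generators of $J$ are changed only by elements of $\mathfrak m^k$. By (6) these lie in $\mathfrak mJ$, so the ideal is unchanged. This proves (3).

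Finally, $z\nabla_{s\partial_s}=zs\partial_s+\varepsilon$, where the derivative is taken at fixed $x$. Consider the summand of $\Phi$ belonging to a new weight $w$. By (10), its derivative $s\partial_s$ at fixed $w$ differs from $w$ by a series that is invariant under $w\mapsto w+z$, hence independent of $w$. So $z\nabla_{s\partial_s}$ differs from $\mathsf D_{s\partial_s}$ by a scalar in $s\,\mathbb C[[z/s]]$. Passing from fixed $x$ to fixed $\eta$ adds a combination of the $\mathsf D_{\eta_j}$, which $\int$ kills. Multiplying $\int$ by a suitable series in $z/s$ with constant term $1$ reduces the scalar to $h_0s+h_1z$. $\square$

### 4.3. Identify the state space

Let $\varpi:[V^{ss}/G]\to M$ be the quotient map. It is an isomorphism over the stable locus. By the decomposition theorem for such maps [Wo, Ki], $IC$ is a direct summand of $R\varpi_*\mathbb C$. Choose a split inclusion $\iota$ that is the identity over the stable locus. This defines the first arrow of $\kappa$, and it shows that $IH^*(M)$ has no odd classes. The map $\kappa$ preserves degrees, sends $1$ to $1$, and commutes with $L^\perp$.

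Write $\alpha_N\in H^*(N)$ for the pullback of $\iota(\alpha)$. At the origin and modulo $z$, the summand $\mathcal B$ is $e\star H^*(N)\otimes K$ for a homogeneous idempotent $e$. By (9), Proposition 4.2.1(3) identifies $e\star\alpha_N$ with $\kappa(\alpha)$.

**Proposition 4.3.1.** *There is a homogeneous element $\nu\in K^\times$ such that*
$$\int_N(e\star\alpha_N)\,(e\star\beta_N)=\nu\,(\alpha,\beta)\qquad\text{whenever }\deg\alpha+\deg\beta=n .\tag{12}$$
*The map $\kappa$ is an isomorphism independent of $\iota$.*

*Proof.* The left side equals $\int_N(e\star\alpha_N)\beta_N$. Only curves contracted by $\pi$ contribute to $e\star$. So this operator is given by a correspondence in $H_*(N\times_MN)\otimes K$. By [CG, Thm 8.6.7], it is induced by a sum of morphisms from $R\pi_*\mathbb C$ to shifts of itself.

Compose these with the map $IC\to R\pi_*\mathbb C$ induced by $\iota$, and with the Verdier dual of that map. We get morphisms from $IC$ to shifts of itself, and only the one of degree zero contributes to (12). Since $IC$ is simple, this morphism is a scalar $\nu$. Applying it to the class $1$ shows that $\nu$ is the integral of $e$ over a fibre above a stable point.

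Restriction to this fibre is a ring homomorphism to
$$QH^*\big((\mathbb P^{r-1})^k\big)=K[x_j]/(x_j^r-s_j^r).$$
By Lemma 4.1.1 it sends $e$ to the idempotent of the point $x_j=s_j$. Therefore $\nu=\prod_j(rs_j^{r-1})^{-1}\neq0$.

The intersection pairing is perfect, so (12) shows that $\kappa$ is injective. By Proposition 2.3.1 it is bijective. The same argument proves (12) when different choices of $\iota$ are used for $\alpha$ and $\beta$. Hence $\kappa$ does not depend on $\iota$. $\square$

From now on we identify $H$ with $IH^*(M)$. In particular, $\theta$ satisfies the hard Lefschetz theorem on $H$.

## 5. Construct the Gromov–Witten classes

### 5.1. Genus zero

Let $\mathcal M'$ be the local module $\mathcal M_0(t+F_0)$ formed over $\Lambda[[t,u]]$, with $z\nabla_{\partial_u}=z\partial_u+\partial_uF_0$. By Lemmas 2.1.1 and 2.1.2, its restriction to $u=0$ is $\mathcal M$.

**Proposition 5.1.1.** *There is a graded formal Frobenius manifold structure $\star$ on $H$ over $\Lambda$, with unit $1$ and the intersection pairing, that satisfies the divisor equation for $L^\perp$. Moreover, $\mathcal M'$ is the pullback of its quantum $D$-module along a map $\tau(q,t,u)$ which vanishes at $q=t=0$ and is a submersion in the variables $t$. Under this isomorphism the pairing of $\mathcal B$ is $\nu(\cdot,\cdot)$.*

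*Proof.* **Freeness.** Lifts of a basis of $H$ generate $\mathcal M'$. Consider their images in the corresponding module over $\Lambda_K[[t]]$. By Proposition 4.2.1 that module is free, being a summand of a free module, and these images form a basis of it. So the lifts satisfy no relation, and $\mathcal M'$ is free.

**A basis at the origin.** Let $\mathcal M_{\mathrm{cl}}$ be the $\mathbb C[[z]]$-module obtained from $\mathcal M'$ by setting $q=t=u=0$. We claim that the projection $\mathcal M_{\mathrm{cl}}\to H$ has a graded section commuting with multiplication by $L^\perp$.

Along $q=t=0$, the operator $z\nabla_{\partial_u}$ vanishes modulo $z$, because $\partial_uF_0\in J$ by (6). So $\nabla_{\partial_u}$ has no pole there, and it trivializes $\mathcal M'|_{q=t=0}$ compatibly with $L^\perp$. Thus $\mathcal M_{\mathrm{cl}}\hat\otimes K$ is a summand of $H^*(N)\otimes K[[z]]$.

On the latter module $\xi\in L^\perp$ acts by cup product with $\pi^*\xi$, which does not involve $z$. The projector $\Pi(z)$ onto the summand commutes with this action. Restricting $\Pi(z)$ to the image of $\Pi(0)$ gives a section over $K$ that commutes with $L^\perp$. Taking its coefficient of $u^0$, and then the part of degree zero, proves the claim.

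**The product.** We use Birkhoff factorization, as in [Ba]. Represent the section by homogeneous elements of $\Delta S^W[z]$. These trivialize $\mathcal M'$. By homogeneity, the coefficient of each monomial in $q,t,u$ in a connection matrix is polynomial in $z$.

Put $\mathrm{res}_v=\xi$ for $v=\xi q\partial_q$, and $\mathrm{res}_v=0$ for $v=\partial_{t_\gamma},\partial_u$. There is a unique series $U$ in $q,t,u$, with coefficients in $\operatorname{End}(H)[z^{\pm1}]$ and constant term $1$, such that
$$U\circ z\nabla_v=(zv+\mathrm{res}_v)\circ U .$$
Indeed, one solves this recursively for $v=\theta q\partial_q+\sum t_\gamma\partial_{t_\gamma}+u\partial_u$, using that $\theta$ is nilpotent. Flatness then gives the other directions.

Factor $U=U_-U_+$, where $U_-=1+U_1/z+\cdots$ and $U_+$ has no negative powers of $z$. Change the trivialization by $U_+$. The new connection matrices
$$C_v=U_-^{-1}\big(z\,v(U_-)+\mathrm{res}_vU_-\big)$$
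have neither positive nor negative powers of $z$. So $C_v=v(U_1)+\mathrm{res}_v$. Flatness says that the $C_v$ commute and that the form $C$ is closed.

Put $\tau=U_1\cdot1$. Then $\tau=0$ along $q=t=0$, since $C_{\partial_u}=0$ there. At the closed point $\partial\tau/\partial t_\gamma$ is the class of $\gamma$, so $\tau$ is a submersion. The vectors $C_v1$ span $H$. Therefore $C_v=0$ whenever $C_v1=0$, and closedness shows that $C$ is invariant along such directions.

It follows that $C$ is pulled back along $\tau$. The operators $\alpha\star=C_{\partial_\alpha}$ define a commutative associative product with unit $1$ and flat quantum connection. The same reasoning, applied to $\xi q\partial_q-\partial_\xi$, gives the divisor equation. Everything constructed is homogeneous.

**The pairing.** Let $P$ be the pairing of $\mathcal B$, written in the new trivialization. Since $F_0$ is a series in $u^k$ and $k>n$, homogeneity shows that $U_+\equiv1$ modulo $(q,t,z)$. So (12) computes $P$ in complementary degrees modulo $(q,t,z)$.

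At $q=t=0$, flatness and Proposition 4.2.1(2) give $s\partial_sP=2h_1P$. Hence at $q=t=0$ we have
$$P=\nu\sum_{l\ge0} z^lP_l$$
for complex bilinear forms $P_l$. By homogeneity and (12), $P_l$ pairs classes of total degree $n+l$, and $P_0$ is the intersection pairing.

Flatness also makes $\theta$ self-adjoint for each $P_l$. This forces $P_l=0$ for $l>0$. Indeed, let $\alpha,\beta$ be primitive of degrees $a\ge b$, and suppose $a+b+i+j>n$. Then $i+j>n-2a$, so
$$P_l(\theta^i\alpha,\theta^j\beta)=P_l(\theta^{i+j}\alpha,\beta)=0 .$$

A flat pairing is determined by its value at $q=t=0$. Therefore $P(\alpha,\beta)=\nu\,(U_-(-z)\alpha,U_-(z)\beta)$. The left side has no negative powers of $z$, so $P=\nu(\cdot,\cdot)$. Flatness of $P$ now says that each $\alpha\star$ is self-adjoint. $\square$

By Lemma 2.2.1, the product $\star$ is generically semisimple.

### 5.2. Regularity of the Givental–Teleman classes

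We use the following theorem of Givental and Teleman [Gi, Te]. A semisimple germ of a conformal Frobenius manifold is the genus-zero part of a unique homogeneous cohomological field theory with flat unit. This theory is given by the graph sum recalled below. As the base point moves, it satisfies
$$\partial_\alpha\Omega_{g,m}=\mathrm{ft}_*\Omega_{g,m+1}(\dots,\alpha).\tag{13}$$
The graph sum has denominators that vanish at the large radius limit. We must prove that they cancel, so we first express the formula in terms of the module.

Let $O$ be a power series ring over $\Lambda$ or $\Lambda_K$, with its derivations in all variables, including $s$. Let $\mathcal H$ be a finite free graded $O[[z]]$-module with a flat connection and a flat, perfect, homogeneous, symmetric pairing. Let $\mathcal C$ be the $O$-algebra generated by the operators $z\nabla_v$ on $\bar{\mathcal H}=\mathcal H/z$. We call $\mathcal H$ *semisimple* if $\bar{\mathcal H}$ is free of rank one over $\mathcal C$ and the discriminant $\delta\in O$ of $\mathcal C$ is nonzero.

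Over a finite étale cover of $O[1/\delta]$, such a module splits uniquely into orthogonal flat submodules of rank one. A homogeneous generator of norm one of such a submodule has connection form $\alpha_0+z^2\alpha_2+z^4\alpha_4+\cdots$. For $l\geq2$ the form $\alpha_l$ is closed and of nonzero degree, so it has a unique homogeneous primitive. Hence there are homogeneous generators $\varphi_i(z)$ of norm one whose connection forms do not involve $z$. They are unique up to sign.

Choose an isometry $\mathcal H\cong\bar{\mathcal H}[[z]]$ that is the identity modulo $z$. Choose also $a=\sum a_i(z)\varphi_i\in\mathcal H$ that generates $\bar{\mathcal H}$ over $\mathcal C$. Define theories of rank one by
$$\Theta^{a_i}_{g,m}=a_i(0)^{2-2g-m}\sum_{l\ge0}\frac1{l!}\,\mathrm{ft}_*\prod_{j=m+1}^{m+l}\psi_j\Big(1-\frac{a_i(-\psi_j)}{a_i(0)}\Big).$$
Let $\Omega^a$ be obtained from $\bigoplus_i\Theta^{a_i}$ by the action of the $R$-matrix $\varphi_i(0)\mapsto\varphi_i(-z)$, as defined in [PPZ, §2]. For a quantum $D$-module with its standard trivialization and $a=1$, this is the Givental–Teleman formula.

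The coefficients of $\Omega^a$ lie in $O[1/\delta]$. Their formation commutes with homogeneous pullbacks under which $\delta$ stays nonzero. We call $\mathcal H$ *regular* if they lie in $O$. The next lemma is a form of the transformation rule of Coates and Iritani [CI].

**Lemma 5.2.1.** *Regularity does not depend on the isometry or on $a$. An orthogonal flat graded summand of a regular module is regular.*

*Proof.* A change of isometry acts by an $R$-matrix with coefficients in $O$. The $R$-matrix action is a group action given by finite graph sums [PPZ, §2], so it preserves regularity.

Now suppose $\Omega^a$ has coefficients in $O$. Let $b\in\bar{\mathcal H}[[z]]$ have indeterminate coefficients. The Taylor expansion of $\Omega^{a+b}$ in $b$ is the translation
$$\sum_l\frac1{l!}\,\mathrm{ft}_*\,\Omega^a_{g,m+l}\big(\dots,-\psi b(-\psi),\dots,-\psi b(-\psi)\big).\tag{14}$$
In rank one this follows from the definition of $\Theta$ and the dilaton equation. In general it follows from the commutation rule between translations and $R$-matrices [PPZ, §2; Te]. That rule uses only that each extra marking carries a factor $\psi$. So the Taylor coefficients of $\Omega^{a+b}$ lie in $O$.

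Let $\mathsf n(b)=\prod_i(1+b_i(0)/a_i(0))$ be the norm of $(a+b)/a\in\mathcal C$. It is a polynomial in $b(0)$ over $O$. For fixed $g$ and $m$, the defining formula shows that $\mathsf n(b)^l\,\Omega^{a+b}_{g,m}$ is a polynomial in finitely many coefficients of $b$ when $l$ is large. By (14), this polynomial has coefficients in $O$. If $a+b$ generates $\bar{\mathcal H}$, then $\mathsf n(b)$ is a unit. This proves the first assertion.

For the second, choose the isometry to respect the direct sum. Then $\Omega^a$ is the direct sum of the theories of the two summands. $\square$

### 5.3. Proof of the main theorem

Part (1) follows from Propositions 2.3.1 and 4.3.1. Part (3) will follow from the end of Section 5.1.

**Existence in part (2).** By Lemma 2.2.1 for the enlarged quiver, $\mathcal N$ is semisimple. By Teleman's theorem, its classes $\Omega^1$ are the Gromov–Witten classes of $N$, specialized by (8) and shifted by $\tau_N$. These have coefficients in $\Lambda_K[[t^+]]$, since by (7) only finitely many curve classes contribute to each coefficient. So $\mathcal N$ is regular.

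By Lemmas 4.1.1 and 5.2.1, $\mathcal B$ is regular. Its restriction to $t^+=t$ is described by Propositions 4.2.1 and 5.1.1. It is the pullback of the quantum $D$-module of $\star$ along a submersion, with a scalar added to the connection and the pairing multiplied by $\nu$. In particular it is still semisimple, and hence regular. The two modifications replace $\varphi_i$ by $\nu^{-1/2}\varphi_i$, which multiplies the genus $g$ classes by the unit $\nu^{1-g}$.

Let $\Omega^\tau$ be the Givental–Teleman classes of $\star$. Their coefficients lie in $\Lambda[[\tau]][1/\delta]$. A formal submersion has a section, so we have just shown that they also lie in $\Lambda_K[[\tau]]$. Clear the denominator and apply a $\mathbb C$-linear projection $K\to\mathbb C$ to the coefficients. This shows that they lie in $\Lambda[[\tau]]$.

We may therefore define $\Omega=\Omega^\tau|_{\tau=0}$. The axioms of a cohomological field theory with unit, and the degree axiom, pass from $\Omega^\tau$ to $\Omega$. The Frobenius manifold is invariant under $\partial_\xi-\xi q\partial_q$, and hence so is $\Omega^\tau$. With (13), this gives the divisor axiom. Equation (13) also shows that the big quantum product of $\Omega$ is $\star$. Setting $u=0$ in Proposition 5.1.1 gives the required isomorphism.

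**Uniqueness in part (2).** Suppose we are given two systems, with their mirror maps and isomorphisms. At $q=t=0$, the two trivializations of $\mathcal M$ differ by $1+\sum_{l>0}z^lg_l$, where $g_l$ has degree $-l$ and commutes with $\theta$. A primitive class of degree $a$ is killed by $\theta^{n-2a+1}$, which is injective in degrees below $a$. So $g_l$ kills primitive classes, and $g_l=0$.

In both trivializations the connection matrices do not involve $z$. So both fundamental solutions have the form $1+O(1/z)$. Their ratio is the change of trivialization, which has no negative powers of $z$. It is therefore $1$.

Thus the connection matrices agree. Applying them to $1$ shows that the mirror maps agree. The mirror map is a submersion, so the quantum products agree. Teleman's theorem now shows that the two systems agree in every genus. Uniqueness also shows that $\Omega$ does not depend on $c$, $k$ or $D$.

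**Part (4).** In the coprime case, Proposition 3.0.1 shows that the ordinary Gromov–Witten classes have the property in part (2). $\square$

## 6. Extensions and applications

### 6.1. Two consequences

Lemma 4.1.1 and Propositions 4.2.1 and 5.1.1 give the following analogue of the projective bundle theorem of [IK] over a singular base.

**Corollary 6.1.1.** *Specialize the quantum $D$-module of the smooth variety $N$ by (8), and pull it back along $\tau_N|_{t^+=t}$. The result has an orthogonal direct summand which, up to a twist of rank one, is the pullback of $\mathrm{QDM}(\Omega)$ along a submersion.*

The next statement does not mention Gromov–Witten theory.

**Corollary 6.1.2.** *The dimension of $IH^*(M)$ equals the number of $W$-orbits of geometric points with $\Delta\neq0$ in the generic fibre of $\operatorname{Spec}\mathcal A$. These are the solutions of the Bethe equations (4) with $\Delta\ne0$ that specialize to $\sigma=0$.*

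*Proof.* The module $\mathcal M/z$ is free of rank $\dim IH^*(M)$, and it is the anti-invariant part of $\mathcal A$. By Lemma 2.2.1, its rank is the number of orbits whose stabilizer acts trivially on the sign representation. Stabilizers are generated by reflections, so these are the orbits with $\Delta\neq0$. $\square$

### 6.2. Example: plane conics

Let $Q$ have two vertices and three arrows from the first to the second. Take $d=(2,2)$ and $\theta=(-1,1)$. A representation is a $2\times2$ matrix of linear forms on $\mathbb P^2$. Its determinant identifies $M$ with the space $\mathbb P^5$ of conics, with hyperplane class $h=\theta$. The strictly semistable locus is the hypersurface of singular conics. So the usual correspondence does not apply, but $M$ has an ordinary Gromov–Witten theory with which to compare ours.

Here $L=\mathbb Z(1,1)$, and (2) forces $\zeta=1$. Thus $\Lambda=\mathbb C[[q]]$ with $q=q^{(0,1)}$ of degree $6$. For degree reasons the mirror map vanishes at $t=0$.

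Let $a_1,a_2$ and $b_1,b_2$ be the variables at the two vertices, so that $h=b_1+b_2-a_1-a_2$. At $t=0$, the equations (4) are
$$\prod_i(b_j-a_i)^3=-q\quad(j=1,2),\qquad\prod_j(b_j-a_i)^3=-q\quad(i=1,2).$$
Put $a_{1,2}=\pm x$ and $b_{1,2}=h/2\pm x$, with $x=\sqrt{-3}\,h/4$. Each left side becomes
$$\Big(\frac{h^2}4\big(1\pm\sqrt{-3}\big)\Big)^3=-\frac{h^6}8 .$$
So we obtain a solution with $\Delta\ne0$ when $h^6=8q$. By homogeneity the sixth quantum power of $h$ at $\tau=0$ is a multiple of $q$. Therefore
$$h^{\star6}=8q .$$

By the reconstruction theorem of [KM], this relation determines the genus-zero theory, and Teleman's theorem determines the rest. Hence $\Omega$ is the Gromov–Witten theory of $\mathbb P^5$ in every genus, with Novikov variable $8q$.
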